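# A Short Proof of the Timed Reachability Bound for $(\varepsilon,\delta)$-Bisimilar Continuous-Time Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spork, Baier, Katoen, Klüppelholz and Piribauer bounded the difference of timed reachability probabilities of $(\varepsilon,\delta)$-bisimilar states in a continuous-time Markov chain. We derive their bound from the definition with one integral and one comparison of coefficients. The proof uses no couplings and no earlier result on approximate bisimulation, and it yields the optimal constant in the exponent. The same method also determines the exact worst-case difference for all $\varepsilon$ and $\delta$.

## 1 Introduction

Continuous-time Markov chains (CTMCs) describe systems that wait in each state for an exponentially distributed time and then move to a random successor. Their parameters often come from measurements. It is therefore important to know how much the probability of reaching a goal before a deadline can change when the parameters are slightly wrong.

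Spork *et al.* [10] study this question through *$(\varepsilon,\delta)$-bisimulation*, which tolerates an additive error $\varepsilon$ in the transition probabilities and a factor $e^{\delta}$ in the exit rates. Their main result [10, Sec. 4] states that $(\varepsilon,\delta)$-bisimilar states $s,s'$ satisfy

$$
\bigl|\Pr\nolimits_s(\lozenge^{\le t}g)-\Pr\nolimits_{s'}(\lozenge^{\le t}g)\bigr|\;\le\;1-e^{-qt\,(e^{\delta}(1+\varepsilon)-1)}, \tag{1}
$$

where $g$ is the goal state, $t$ is the deadline and $q$ is the largest exit rate. From (1) they obtain values of $\varepsilon$ and $\delta$ that guarantee a prescribed accuracy $\theta$.

Their proof has three parts. A calculation with three cases shows that $s$ and $s'$ are approximately bisimilar in the uniformized chain. The main theorem of Bian and Abate [3] then bounds the error after $k$ steps of that chain. Finally, these errors are averaged with Poisson weights.

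We keep the averaging and replace each of the first two parts by a few lines. Instead of bounding the difference in (1) from above, we bound the sum

$$
\Pr\nolimits_s(\text{miss the deadline})+\Pr\nolimits_{s'}(\text{meet the deadline})
$$

from below. All contributions to this sum are nonnegative, so whatever the two states do not have in common can be discarded. In each step, at least the fraction $(1-\varepsilon)e^{-\delta}$ remains.

*Example 1.* Let $s$ have exit rate $q$ and move to $g$ with probability $1$. Let $s'$ have the same label and exit rate $qe^{-\delta}$, and let it move to $g$ with probability $1-\varepsilon$ and to an absorbing fail state otherwise. The two states are $(\varepsilon,\delta)$-bisimilar. For $t\to0$, their probabilities of reaching $g$ by time $t$ differ by $qt\,(1-(1-\varepsilon)e^{-\delta})+O(t^2)$.

**Main Contributions.**

- We give a short, self-contained proof of (1) and of the resulting tolerances, for all $\varepsilon,\delta\ge0$. For $\varepsilon\le1$ it replaces the constant $e^{\delta}(1+\varepsilon)-1$ by $1-(1-\varepsilon)e^{-\delta}$, which is optimal by Example 1 (Section 3).
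- As an addition that is not needed for (1), we determine the supremum of the difference for all $\varepsilon$, $\delta$, $q$ and $t$. For $\varepsilon=0$ this gives the Erlang bound of [10, Sec. 5] without any assumption of uniformity or transitivity (Section 4).

**Related Work.** The closest work is [10], and we know of no other proof of (1). The underlying discrete-time notion, $\varepsilon$-bisimulation, is due to Desharnais, Laviolette and Tracol [4]. It has been characterized by maximum flows [4], by weight functions, i.e., couplings [11], and through the Lévy–Prokhorov lifting [5]. Bian and Abate [3] bound the distance between the $k$-step trace distributions of $\varepsilon$-bisimilar states by $1-(1-\varepsilon)^k$, on general state spaces. As in their proof, our induction treats all related pairs at once. Bounds that are linear in the number of steps appear in [2].

Our Lemma 4 is a form of the one-step estimate behind the bound of [3], and we do not claim it as new. It also follows, by truncating and rescaling, from a description of approximate liftings by test functions. Sato [9], following Katsumata and Sato [8], uses that description to compose differential privacy guarantees without couplings. Integrating over level sets is a classical device, used for instance to pass from Kantorovich duality to Strassen's theorem [12, Ch. 1]. Our contribution is the observation that this estimate, written for a sum of two nonnegative functions, passes directly through uniformization even when the exit rates differ.

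For reachability error bounds in the different setting of state aggregation, see the recent work [6].

## 2 Preliminaries

**Functions and relations.** Let $S$ be a nonempty finite set. We write $\mathbf 1_x$ for the indicator function of $x\in S$, which is also the Dirac distribution at $x$. For $f\colon S\to\mathbb R$, let $\{f\ge a\}=\{x\in S\mid f(x)\ge a\}$, and define $\{f<a\}$ likewise. Inequalities between functions are meant pointwise. For $R\subseteq S\times S$ and $A\subseteq S$, let $R(A)=\{y\mid (x,y)\in R\text{ for some }x\in A\}$.

**Markov chains.** A CTMC $\mathcal M$ has a finite state set $S$. Each state $x$ has a distribution $P(x,\cdot)$ on $S$, an exit rate $E(x)>0$ and a label $L(x)$. The chain stays in $x$ for an exponentially distributed time with rate $E(x)$ and then moves according to $P(x,\cdot)$. Self-loops are allowed. We write $Pf(x)=\sum_y P(x,y)f(y)$.

As in [10], the goal state $g$ is absorbing, i.e., $P(g,g)=1$, and no other state has its label. The probability of reaching $g$ from $x$ within time $t\ge0$ is denoted $\Pr_x(\lozenge^{\le t}g)$.

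**Uniformization.** Fix any $q\ge\max_x E(x)$, and define the stochastic matrix $\overline P$ and the Poisson weights $w_k$ by

$$
\overline Pf(x)=\Bigl(1-\frac{E(x)}q\Bigr)f(x)+\frac{E(x)}q\,Pf(x),
\qquad w_k=e^{-qt}\frac{(qt)^k}{k!}. \tag{2}
$$

The generator of $\mathcal M$ is $q(\overline P-I)$, so its transition matrix at time $t$ is $e^{qt(\overline P-I)}=\sum_k w_k\overline P^k$. This is the standard uniformization formula [1, 7]. Since $g$ is absorbing, it gives

$$
\Pr\nolimits_x(\lozenge^{\le t}g)=\sum_{k\ge0}w_k\,\overline P^k\mathbf 1_g(x),
\qquad
1-\Pr\nolimits_x(\lozenge^{\le t}g)=\sum_{k\ge0}w_k\,\overline P^k(1-\mathbf 1_g)(x). \tag{3}
$$

**Bisimulation.** Let $\varepsilon,\delta\ge0$.

**Definition 2 ([10]).** An *$(\varepsilon,\delta)$-bisimulation* is a reflexive and symmetric relation $R\subseteq S\times S$ such that every $(x,y)\in R$ satisfies

1. $L(x)=L(y)$ (labeling condition),
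2. $|\ln E(x)-\ln E(y)|\le\delta$ ($\delta$-condition),
3. $P(x,A)\le P(y,R(A))+\varepsilon$ for all $A\subseteq S$ ($\varepsilon$-condition).

We write $s\sim_{\varepsilon,\delta}s'$ if some $(\varepsilon,\delta)$-bisimulation contains $(s,s')$.

The $\varepsilon$-condition is vacuous for $\varepsilon\ge1$. We therefore assume $\varepsilon\le1$ unless stated otherwise.

## 3 Bounding Timed Reachability Probabilities

We first introduce the quantity that the proof keeps track of (Section 3.1) and then derive the bound (Section 3.2).

### 3.1 The Overlap of Two Functions

Fix an $(\varepsilon,\delta)$-bisimulation $R$.

**Definition 3.** The *overlap* of $f,h\colon S\to[0,\infty)$ is

$$
\operatorname{ov}(f,h)=\min_{(x,y)\in R}\bigl(f(x)+h(y)\bigr).
$$

One jump of the chain destroys at most an $\varepsilon$-fraction of the overlap.

**Lemma 4.** *For all $f,h\colon S\to[0,\infty)$ we have $\operatorname{ov}(Pf,Ph)\ge(1-\varepsilon)\operatorname{ov}(f,h)$.*

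*Proof.* Let $m=\operatorname{ov}(f,h)$ and $(x,y)\in R$. For $a\in[0,m]$, the definition of $m$ gives $R(\{f<a\})\subseteq\{h\ge m-a\}$. By the $\varepsilon$-condition for $A=\{f<a\}$,

$$
P(x,\{f\ge a\})+P(y,\{h\ge m-a\})\ge1-\varepsilon .
$$

Integrate over $a\in[0,m]$. The first term contributes at most $\int_0^\infty P(x,\{f\ge a\})\,da=Pf(x)$, and likewise the second contributes at most $Ph(y)$. Hence $Pf(x)+Ph(y)\ge(1-\varepsilon)m$. ∎

### 3.2 The Bound

**Theorem 5.** *Let $s\sim_{\varepsilon,\delta}s'$ and $\gamma=(1-\varepsilon)e^{-\delta}$. Then, for all $t\ge0$,*

$$
\bigl|\Pr\nolimits_s(\lozenge^{\le t}g)-\Pr\nolimits_{s'}(\lozenge^{\le t}g)\bigr|\le1-e^{-qt(1-\gamma)} .
$$

*Proof.* Let $R$ be an $(\varepsilon,\delta)$-bisimulation containing $(s,s')$. Let $f,h\ge0$ and $(x,y)\in R$, and put $p=\max\{E(x),E(y)\}/q\le1$. By the $\delta$-condition, both $E(x)/q$ and $E(y)/q$ lie in $[pe^{-\delta},p]$. So (2) and Lemma 4 give

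$$
\begin{aligned}
\overline Pf(x)+\overline Ph(y)
&\ge(1-p)\bigl(f(x)+h(y)\bigr)+pe^{-\delta}\bigl(Pf(x)+Ph(y)\bigr)\\
&\ge(1-p+p\gamma)\operatorname{ov}(f,h)\;\ge\;\gamma\operatorname{ov}(f,h).
\end{aligned} \tag{4}
$$

Thus $\operatorname{ov}(\overline Pf,\overline Ph)\ge\gamma\operatorname{ov}(f,h)$. Since $g$ is related only to itself, $\operatorname{ov}(1-\mathbf 1_g,\mathbf 1_g)=1$. By induction, $\overline P^k(1-\mathbf 1_g)$ and $\overline P^k\mathbf 1_g$ have overlap at least $\gamma^k$. Now (3) yields

$$
\bigl(1-\Pr\nolimits_s(\lozenge^{\le t}g)\bigr)+\Pr\nolimits_{s'}(\lozenge^{\le t}g)\;\ge\;\sum_{k\ge0}w_k\gamma^k=e^{-qt(1-\gamma)} .
$$

As $R$ is symmetric, the same holds with $s$ and $s'$ exchanged. ∎

The three cases in [10] record whether the self-loops added by uniformization lead into $A$ and into $R(A)$. They do not arise in (4), because there the self-loops contribute $f(x)+h(y)$, which is the very quantity that the overlap controls.

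Both statements of [10, Sec. 4] follow by comparing constants.

**Corollary 6 ([10]).** *Let $\varepsilon,\delta\ge0$ be arbitrary and let $s\sim_{\varepsilon,\delta}s'$.*

1. *Inequality (1) holds for all $t\ge0$.*
2. *Let $\theta\in[0,1)$, $t>0$ and $K=\frac{qt-\ln(1-\theta)}{qt}$. If $\varepsilon\le e^{-\delta}K-1$, or equivalently $\delta\le\ln\frac{K}{1+\varepsilon}$, then $|\Pr_s(\lozenge^{\le t}g)-\Pr_{s'}(\lozenge^{\le t}g)|\le\theta$.*

*Proof.* For $\varepsilon\le1$, item 1 follows from Theorem 5 and

$$
1-\gamma=(1-e^{-\delta})+\varepsilon e^{-\delta}\le\delta+\varepsilon\le e^{\delta}(1+\varepsilon)-1 .
$$

For $\varepsilon>1$ we have $s\sim_{1,\delta}s'$, and the right-hand side of (1) is nondecreasing in $\varepsilon$. The condition in item 2 says that $e^{\delta}(1+\varepsilon)\le K$. The right-hand side of (1) is then at most $1-e^{-qt(K-1)}=\theta$. ∎

This completes the proof of the main result of [10]. By Example 1, Theorem 5 becomes false if $1-\gamma$ is replaced by any smaller constant.

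*Remark 7.* The reduction of [10, Sec. 6] for positive rewards applies unchanged. Let $\rho\colon S\to(0,\infty)$ be a reward rate that agrees on related states. The reward collected during one visit to $x$ is exponentially distributed with rate $E(x)/\rho(x)$, and $R$ is also an $(\varepsilon,\delta)$-bisimulation for these rates. So Theorem 5 holds for the probabilities of reaching $g$ with reward at most $r$, with $r$ in place of $t$ and $\max_x E(x)/\rho(x)$ in place of $q$. We do not treat zero rewards.

## 4 The Exact Worst Case

Although its constant is optimal, Theorem 5 need not be tight at a given time $t>0$ when $\delta>0$. Lemma 4 also gives the exact answer if the two states are uniformized at different rates. Let $q'=qe^{-\delta}$ and $w'_k=e^{-q't}(q't)^k/k!$. For $N\ge0$, and with $0^0=1$, put

$$
b_N=\sum_{k<N}w_k(1-\varepsilon)^k+(1-\varepsilon)^N\sum_{k\ge N}w'_k .
$$

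**Theorem 8.** *Fix $\varepsilon\in[0,1]$, $\delta\ge0$, $q>0$ and $t\ge0$. Over all CTMCs with exit rates at most $q$ and all states $s\sim_{\varepsilon,\delta}s'$,*

$$
\sup\,\bigl|\Pr\nolimits_s(\lozenge^{\le t}g)-\Pr\nolimits_{s'}(\lozenge^{\le t}g)\bigr|=1-\inf_{N\ge0}b_N .
$$

*Proof sketch.* For the upper bound, we cap the rates of the chain started in $s'$ at $q'$ and uniformize it at that rate. Lemma 4 then gives a recursion for the overlaps of the tails of the two series in (3). For the lower bound, a version of Example 1 with $N$ stages attains $1-b_N$. The full proof is in Appendix A. ∎

For $\delta=0$, the numbers $b_N$ decrease to $e^{-qt\varepsilon}$. This agrees with the tightness of (1) for $\delta=0$ shown in [10].

For $\varepsilon=0$, $\delta>0$ and $t>0$, scale time so that $q$ equals $c=e^{\delta}$. Then

$$
1-b_N=\sum_{k<N}\frac{t^k}{k!}\bigl(e^{-t}-c^ke^{-ct}\bigr).
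$$

The $k$-th summand is positive exactly if $k<(c-1)t/\delta$, so the sum is largest at $N=\lceil(c-1)t/\delta\rceil$. This is the Erlang bound of [10, Sec. 5]. There it is proved for a uniform chain and its acceleration by the factor $c$, together with a reduction for transitive $(0,\delta)$-bisimulations. By Theorem 8, it holds for every $(0,\delta)$-bisimulation.

## 5 Conclusion and Future Work

The timed reachability bound for $(\varepsilon,\delta)$-bisimilar states rests on one fact: each step of the uniformized chain preserves at least the fraction $(1-\varepsilon)e^{-\delta}$ of the overlap of two nonnegative functions. The same lemma also gives the exact worst case.

Theorem 8 shows that any further improvement must use information about the chain beyond $\varepsilon$, $\delta$ and $q$. The spectral bounds of [10, Sec. 5], which we have not revisited, use such information for $\varepsilon=0$. It would be interesting to know whether a state-dependent version of the overlap gives comparable bounds for $\varepsilon>0$.

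## References

1. Baier, C., Haverkort, B., Hermanns, H., Katoen, J.-P.: Model-checking algorithms for continuous-time Markov chains. IEEE Trans. Softw. Eng. 29(6), 524–541 (2003)
2. Bartoletti, M., Murgia, M., Zunino, R.: Sound approximate and asymptotic probabilistic bisimulations for PCTL. Log. Methods Comput. Sci. 19(1), 22:1–22:30 (2023)
3. Bian, G., Abate, A.: On the relationship between bisimulation and trace equivalence in an approximate probabilistic context. In: FoSSaCS 2017, pp. 321–337. Extended version: arXiv:1701.04547
4. Desharnais, J., Laviolette, F., Tracol, M.: Approximate analysis of probabilistic processes: logic, simulation and games. In: QEST 2008, pp. 264–273
5. Desharnais, J., Sokolova, A.: $\varepsilon$-distance via Lévy-Prokhorov lifting. In: CSL 2026. Extended version: arXiv:2507.10732
6. Hu, B., Taylor, L., Zhang, Z.: Harmonic-mean aggregation of continuous-time Markov chains with reachability error bounds. arXiv:2611.21402 (2026)
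7. Jensen, A.: Markoff chains as an aid in the study of Markoff processes. Skand. Aktuarietidskr. 36, 87–91 (1953)
8. Katsumata, S., Sato, T.: Codensity liftings of monads. In: CALCO 2015
9. Sato, T.: Approximate relational Hoare logic for continuous random samplings. In: MFPS 2016. arXiv:1603.01445
10. Spork, T., Baier, C., Katoen, J.-P., Klüppelholz, S., Piribauer, J.: Approximate probabilistic bisimulation for continuous-time Markov chains. In: CAV 2025, pp. 56–81. Extended version: arXiv:2505.15587
11. Spork, T., Baier, C., Katoen, J.-P., Piribauer, J., Quatmann, T.: A spectrum of approximate probabilistic bisimulations. In: CONCUR 2024. Extended version: arXiv:2407.07584
12. Villani, C.: Topics in Optimal Transportation. Graduate Studies in Mathematics, vol. 58. AMS (2003)

## A Proofs of Section 4

*Proof of Theorem 8.* **Upper bound.** Let $R$ be an $(\varepsilon,\delta)$-bisimulation on $\mathcal M$ that contains $(s,s')$. Let $\mathcal M'$ be $\mathcal M$ with the exit rates $E'(y)=\min\{E(y),q'\}$. The two chains can be run along the same state sequence $s_0s_1\ldots$, with residence times $X_i/E(s_i)\le X_i/E'(s_i)$ for independent exponential variables $X_i$ of rate $1$. Hence

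$$
\Pr\nolimits^{\mathcal M'}_{s'}(\lozenge^{\le t}g)\le\Pr\nolimits^{\mathcal M}_{s'}(\lozenge^{\le t}g).
$$

Let $U$ be the matrix defined as in (2) with $E'$ and $q'$ in place of $E$ and $q$. Put

$$
f_n=\sum_{k\ge n}w_k\,\overline P^{\,k-n}(1-\mathbf 1_g),\qquad
h_n=\sum_{k\ge n}w'_k\,U^{k-n}\mathbf 1_g,
$$

and write $m_n=\operatorname{ov}(f_n,h_n)$ and $T_n=\sum_{k\ge n}w'_k$. By (3), applied to $\mathcal M$ and to $\mathcal M'$,

$$
\Pr\nolimits^{\mathcal M}_s(\lozenge^{\le t}g)-\Pr\nolimits^{\mathcal M}_{s'}(\lozenge^{\le t}g)\le1-f_0(s)-h_0(s')\le1-m_0 .
$$

Since $R$ is symmetric, it suffices to prove $m_0\ge\inf_N b_N$. We first show

$$
m_n\ge\min\{T_n,\;w_n+(1-\varepsilon)m_{n+1}\}. \tag{5}
$$

Let $(x,y)\in R$. If $x=y=g$, then $f_n(x)+h_n(y)=T_n$. Otherwise neither state is $g$, and with $f=f_{n+1}$ and $h=h_{n+1}$ we have

$$
f_n(x)+h_n(y)=w_n+\overline Pf(x)+Uh(y).
$$

As $g$ is absorbing, $U\mathbf 1_g\ge\mathbf 1_g$. Applying powers of $U$ and summing gives $Uh\ge h$. Because $Uh-h=(E'/q')(Ph-h)$, it follows that $Ph\ge h$.

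Put $p=E(x)/q$. The $\delta$-condition gives $E'(y)/q'=\min\{e^{\delta}E(y)/q,\,1\}\ge p$. Therefore $Uh(y)\ge h(y)+p\,(Ph(y)-h(y))$, and Lemma 4 yields

$$
\overline Pf(x)+Uh(y)\ge(1-p)\bigl(f(x)+h(y)\bigr)+p\bigl(Pf(x)+Ph(y)\bigr)\ge(1-\varepsilon)m_{n+1}.
$$

This proves (5).

Now let $c_n=\sum_{k<n}w_k(1-\varepsilon)^k+(1-\varepsilon)^n m_n$. Then $c_0=m_0$, and (5) gives $c_n\ge\min\{b_n,c_{n+1}\}$. Also $c_n\ge b_n-T_n$, because $m_n\ge0$. So for every $n$,

$$
m_0\ge\min\{b_0,\dots,b_{n-1},c_n\}\ge\inf_N b_N-T_n .
$$

Since $T_n\to0$, the upper bound follows.

**Lower bound.** We have $1-b_0=0$, so let $N\ge1$. Take states $x_0,\dots,x_{N-1}$ of rate $q$ and $y_0,\dots,y_{N-1}$ of rate $q'$, all with the same label. Add two absorbing, uniquely labeled states $g$ and $z$ of rate $q$. With $x_N=y_N=g$, set

$$
P(x_i,\cdot)=(1-\varepsilon)\mathbf 1_{x_{i+1}}+\varepsilon\mathbf 1_g,\qquad
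P(y_i,\cdot)=(1-\varepsilon)\mathbf 1_{y_{i+1}}+\varepsilon\mathbf 1_z\qquad(i<N).
$$

Let $R$ be the equivalence with classes $\{g\}$, $\{z\}$ and $\{x_i,y_i\}$ for $i<N$. It satisfies the labeling condition and the $\delta$-condition. If $x_{i+1}\in A$, then $P(y_i,R(A))\ge1-\varepsilon$, and otherwise $P(x_i,A)\le\varepsilon$. So the $\varepsilon$-condition holds for $(x_i,y_i)$. It holds in the same way for $(y_i,x_i)$, and trivially for pairs of equal states. Thus $x_0\sim_{\varepsilon,\delta}y_0$.

The chain started in $x_0$ moves at the events of a Poisson process of rate $q$. It misses the deadline exactly if there are fewer than $N$ events by time $t$ and none of them takes the $\varepsilon$-branch. The chain started in $y_0$ moves, until it is absorbed, at the events of a Poisson process of rate $q'$. It meets the deadline exactly if there are at least $N$ events by time $t$ and none of the first $N$ takes the $\varepsilon$-branch. Hence

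$$
1-\Pr\nolimits_{x_0}(\lozenge^{\le t}g)=\sum_{k<N}w_k(1-\varepsilon)^k,\qquad
\Pr\nolimits_{y_0}(\lozenge^{\le t}g)=(1-\varepsilon)^N\,T_N ,
$$

and so $\Pr_{x_0}(\lozenge^{\le t}g)-\Pr_{y_0}(\lozenge^{\le t}g)=1-b_N$. ∎
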